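\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Equilibrium states without congruence conditions]{Equilibrium states for $ax+b$-semigroups of algebraic integers without congruence conditions}
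\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L55, 11R04, 20M13.}

\begin{abstract}
Let $R$ be the ring of integers of a number field. We parameterize the KMS states on the left regular C*-algebra of $R\rtimes M$, at all finite inverse temperatures, for every saturated submonoid $M$ of $R\setminus\{0\}$ containing a non-unit. Bruce's theorem for congruence monoids is a special case. When only finitely many divisor classes of $M$ contain primes, we list the extremal states; there can be arbitrarily many phase transitions inside the critical interval $[1,2]$, continua of phases, and Bose--Einstein condensation. If $M$ has positive density, all extremal states in the critical interval are of type III$_1$. Finally, every countably infinite abelian group is the class group of a monoid whose KMS$_\beta$ states form the Poulsen simplex for all $\beta\in(1,2]$.
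\end{abstract}

\maketitle
\setlength{\parindent}{0cm}\setlength{\parskip}{0.3cm}

\section{Introduction}

Let $K$ be a number field with ring of integers $R$, and let $M$ be a submonoid of $R^\times=R\setminus\{0\}$. The norm of $K$ induces a time evolution on the left regular C*-algebra $C_\lambda^*(R\rtimes M)$. For $M=R^\times$, its equilibrium states were found by Cuntz, Deninger, and Laca \cite{CDL}, following work of Laca and Raeburn \cite{LR} and Laca and Neshveyev \cite{LN} over $\QQ$. Neshveyev \cite{Nesh} then gave a proof using groupoids.

Bruce \cite[Theorem~3.2]{Bru2} extended the computation to the congruence monoids $R_{\fm,\Gamma}=R\cap K_{\fm,\Gamma}$, where $K_{\fm,\Gamma}\subseteq K^\times$ is defined by sign and congruence conditions modulo $\fm$. For these monoids there is one KMS$_\beta$ state for each $\beta\in[1,2]$, and it has type III$_1$. For $\beta>2$, the KMS$_\beta$ states are given by traces on a direct sum of group C*-algebras indexed by a finite class group; their types were determined by Bruce, Laca, and Takeishi \cite{BLT}. The study of more general $M$ is proposed in \cite[Section~1.2]{Bru1}. There is a general theory for right LCM semigroups \cite{ABLS}, but the class groups that interest us here obstruct the existence of least common multiples.

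In this paper we remove the congruence hypothesis. Our main result, Theorem~\ref{thm:main}, covers the monoids $M=R\cap H$ for arbitrary subgroups $H$ of $K^\times$. These are the \emph{saturated} monoids. Each has a group of divisors and a class group $C$, which may be infinite. We parameterize the KMS states by completely monotone functions on the divisors, together with traces on certain group C*-algebras.

Under a finiteness condition, which holds whenever only finitely many classes contain primes, we find all the extremal functions. They describe a gas of primes with a chemical potential, conditioned on its total class modulo a subgroup of $C$. For finite class groups the answer is particularly simple (Corollary~\ref{cor:finite}). If $H$ has finite index in $K^\times$ and $\beta\in(1,2]$, there are exactly $[C_0:C_{\beta-1}]$ extremal KMS$_\beta$ states, where $C_s$ is generated by the ideal classes $\fk$ modulo $H$ with $\sum_{\fp\in\fk}N(\fp)^{-s}=\infty$. Uniqueness in the critical interval can thus fail already for subgroups of index two. In contrast, the type III$_1$ statement survives for every saturated monoid of positive density.

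Some finiteness condition is needed for such a list. Theorem~\ref{thm:poulsen} shows that every countably infinite abelian group is the class group of a saturated monoid whose KMS simplex is the Poulsen simplex throughout $(1,2]$. Every metrizable Choquet simplex then occurs as a closed face. Arbitrary simplices of KMS states are known for specially constructed C*-dynamical systems \cite{BEK}; here they appear for the norm dynamics on an $ax+b$-semigroup.

The reduction from $R\rtimes M$ to measures on a multiplicative space follows \cite{LN,Nesh,Bru2}. Positivity conditions like ours appear in \cite{ALN}. We do not use $L$-functions to classify the measures. They are replaced by an extremality argument in the spirit of Choquet and Deny \cite{CD}, and the resulting classification is akin to Pitman's extension of de Finetti's theorem \cite{Pit} and to the theory of the chemical potential in \cite{AHKT}. The type computation adapts the ratio set method used in \cite{Bla,Nesh2,Bru2}.

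Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:equilibrium} states the results and proves the parameterizations. Types are computed in Section~\ref{sec:type}, and the Poulsen examples are constructed in Section~\ref{sec:poulsen}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Saturated monoids and their divisors}
We write $R^*$ for the unit group of $R$, $\cI$ for the group of fractional ideals, $i(h)=hR$ for $h\in K^\times$, and $N$ for the absolute norm. Throughout, $M$ is a submonoid of $R^\times$ not contained in $R^*$. Its group of quotients is $H=M^{-1}M$, and its group of invertible elements is $M^*$. We call $M$ \emph{saturated} if $M=R\cap H$, and we assume this for the rest of the subsection.

A saturated submonoid of $R^\times$ is a Krull monoid, so it has a \emph{divisor theory} \cite[Section~2.4]{GHK}. This consists of a countable set $\cQ$ of \emph{prime divisors} and a homomorphism
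\[
\partial=(\partial_q)_{q\in\cQ}\colon H\to D:=\bigoplus_{\cQ}\ZZ
\]
with two properties. First, $M=\partial^{-1}(D^+)$, where $D^+$ is the set of effective (non-negative) divisors. Second, each element of $D^+$ is the coordinatewise minimum of finitely many elements of $\partial M$. By translating and changing signs, we see that every divisor is both a minimum and a maximum of finitely many elements of $\partial H$. The kernel of $\partial$ is $M^*=H\cap R^*$, so we may put $N(\partial h):=N(h)$.

The \emph{class group} is $C:=D/\partial H$, and $[\fd]$ denotes the class of $\fd$. The letter $F$ always denotes a finite subset of $\cQ$. Let
\[
S_F:=\{[\fb]:\fb\in D^+,\ \fb_q=0\text{ for all }q\in F\}.
\]
This is a submonoid of $C$, and $S_\emptyset=C$. For $s\ge0$, a class is \emph{$s$-divergent} if it contains a prime divisor $q_0$ and
\[
\sum_{q\in\cQ\cap[q_0]}N(q-q_0)^{-s}=\infty.
\]
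We let $C_s$ be the subgroup of $C$ generated by the $s$-divergent classes.

\begin{lemma}\label{lem:primes}
\begin{enumerate}[\upshape(a)]
\item For $q_0\in\cQ$ and $L>0$, only finitely many prime divisors $q\in[q_0]$ satisfy $N(q-q_0)\le L$. No class is $s$-divergent for $s>1$.
\item Let $\cS$ be an infinite set of prime ideals contained in one coset of $i(H)$. There is an injection $\fp\mapsto q_\fp$ from $\cS$ to the prime divisors of a single class such that $N(q_\fp-q_{\fp'})=N(\fp)/N(\fp')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $a\in M$ with $\partial a\ge q_0$. Then $q-q_0+\partial a=\partial a_q$ for some $a_q\in M$. The integral ideals $a_qR$ are distinct and have norms $N(a)N(q-q_0)$. Both claims follow.

(b) Fix $q\in\cQ$ and let $M_q=M\cap\ker\partial_q$. Every $q'\ne q$ is a minimum of elements of $\partial M$, so $\partial_{q'}$ is positive somewhere on $M_q$. Hence $M_q$ generates $\ker\partial_q$. Take $h\in H$ with $\partial_qh<0$. If every $\fp$ with $v_\fp(h)<0$ divided an element of $M_q$, we would have $hb\in R\cap H=M$ for some $b\in M_q$, which is impossible. So there is a prime ideal $\fp(q)$ that has negative valuation at $h$ and valuation zero on $\ker\partial_q$. Thus $v_{\fp(q)}$ is a positive integer multiple of $\partial_q$ on $H$, and $q\mapsto\fp(q)$ is injective.

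Now let $hR=\fp/\fp'$ with $h\in H$ and $\fp\ne\fp'$. Neither $h$ nor $h^{-1}$ lies in $M$, so $\partial h$ has a positive and a negative coordinate. This forces $\partial h=q-q'$ with $\fp(q)=\fp$ and $\fp(q')=\fp'$.
\end{proof}

The upper Dirichlet densities of a set $\cS$ of prime ideals and of $M$ are, respectively,
\[
\limsup_{t\downarrow0}\frac{\sum_{\fp\in\cS}N(\fp)^{-1-t}}{\log(1/t)}
\qquad\text{and}\qquad
\limsup_{t\downarrow0}\frac{\sum_{\fa\in i(M)}N(\fa)^{-1-t}}{\zeta_K(1+t)}.
\]
We will refer to the following condition.
\begin{itemize}
\item[(D)] Some coset of $i(H)$ in $\cI$ contains a set of prime ideals of positive upper Dirichlet density.
\end{itemize}

\subsection{The C*-dynamical system}\label{subsec:system}
Let $P=R\rtimes M$, with product $(b,a)(b',a')=(b+ab',aa')$. The C*-algebra $C_\lambda^*(P)$ is generated by the isometries $\lambda_p$ of left translation on $\ell^2(P)$. It carries the time evolution $\sigma_t(\lambda_{(b,a)})=N(a)^{it}\lambda_{(b,a)}$ and the conditional expectation $\cE$ onto its diagonal. For KMS and ground states we refer to \cite[Section~5.3]{BR}. The KMS$_\beta$ states form a Choquet simplex whose extreme points are the factor states in it. The type of such a state is the type of the factor generated by its GNS representation.

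We use two general results. Let a countable group $G$ act on a second countable locally compact space $\Omega$, let $\Omega'$ be a compact open set with $G\Omega'=\Omega$, and let $N\colon G\to(0,\infty)$ be a homomorphism. Consider $1_{\Omega'}(C_0(\Omega)\rtimes G)1_{\Omega'}$ with the time evolution defined by $N$.

By \cite[Theorem~1.3 and Corollary~1.4]{Nesh}, a KMS$_\beta$ state restricts to a probability measure $\mu$ on $\Omega'$ such that
\begin{equation}\label{eq:scaling}
\mu(gZ)=N(g)^{-\beta}\mu(Z)\qquad\text{whenever }Z,\,gZ\subseteq\Omega'.
\end{equation}
Conversely, $\mu\circ\cE$ is a KMS$_\beta$ state for every such $\mu$. Suppose that almost every point with non-trivial stabilizer lies in one of countably many orbits of positive measure, and that $N=1$ on these stabilizers. Then the KMS$_\beta$ states over $\mu$ correspond to choices of one tracial state on the C*-algebra of the stabilizer for each of these orbits. If $\tau_\omega$ is the trace transported to the point $\omega$, the state is
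\begin{equation}\label{eq:state}
\xi u_g\mapsto\int_{\{\omega:\,g\omega=\omega\}}\xi(\omega)\tau_\omega(u_g)\,d\mu(\omega).
\end{equation}

By \cite[Theorem~1.9]{LLN}, the ground state space is affinely isomorphic to the state space of the C*-algebra of the reduction of $G\ltimes\Omega$ to $\Omega'\setminus\bigcup_{N(g)>1}g\Omega'$, provided that this set is non-empty.

\section{Equilibrium states}\label{sec:equilibrium}

\subsection{The classification theorem}
Suppose that $M$ is saturated, and fix $s>0$. For functions $f$ on $D$, put $T_\fe f=f(\,\cdot+\fe)$ and $\Delta_F=\prod_{q\in F}(1-T_q)$. Let $\cF_s$ be the cone of functions $f\colon D\to[0,\infty)$ such that
\begin{equation}\label{eq:cone}
T_{\partial h}f=N(h)^{-s}f\ \text{ for all }h\in H,\qquad \Delta_Ff\ge0\ \text{ for all }F.
\end{equation}
Let $\Sigma_s$ consist of those $f\in\cF_s$ for which $f(0)=1$ and
\begin{equation}\label{eq:support}
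\Delta_Ff(\fd)=0\quad\text{whenever }-[\fd]\notin S_F.
\end{equation}
We give these sets the topology of pointwise convergence. Condition \eqref{eq:support} is vacuous for congruence monoids.

A \emph{chemical potential} is a homomorphism $\theta\colon D\to(0,\infty)$ with $\theta(\partial h)=N(h)^{-s}$ for $h\in H$ and $\theta(q)\le1$ for $q\in\cQ$. Let $B_\theta=\{q\in\cQ:\theta(q)=1\}$, and let $C(\theta)$ be the subgroup generated by $C_s$ and the classes of the elements of $B_\theta$. Put $\cQ_\theta=\{q\in\cQ:[q]\notin C(\theta)\}$. If $\sum_{q\in\cQ_\theta}\theta(q)<\infty$ and $\fk\in C/C(\theta)$, define
\begin{equation}\label{eq:ftheta}
f_{\theta,\fk}(\fd):=\kappa\sum_{\substack{\fb\in D^+,\ \operatorname{supp}\fb\subseteq\cQ_\theta\\ [\fd+\fb]\in\fk}}\theta(\fd+\fb),
\end{equation}
with $\kappa$ chosen so that $f_{\theta,\fk}(0)=1$. The sum converges, and it is non-empty because $S_\emptyset=C$. We call $(\theta,\fk)$ \emph{admissible} if $-\fk\subseteq S_F$ for every $F$ disjoint from $B_\theta$.

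For $\fd\in D^+$, let $E_\fd$ be the projection onto $\ell^2(R\times\{a\in M:\partial a\ge\fd\})$. For each $\fk\in C$, fix an effective divisor $\fd\in\fk$ and put $\fa_\fk=\bigcap_{\partial h\le\fd}hR$. This is a non-zero ideal of $R$.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, and let $M$ be a submonoid of $R^\times$ not contained in $R^*$.
\begin{enumerate}[\upshape(i)]
\item The algebra $C_\lambda^*(R\rtimes M)$ has a KMS$_\beta$ state if and only if $\beta\ge1$. The KMS$_1$ state is unique. It has type III$_\lambda$ if $N(H)=\lambda^\ZZ$ with $0<\lambda<1$, and type III$_1$ if $N(H)$ is not cyclic.
\end{enumerate}
Suppose in addition that $M$ is saturated. Let $\beta>1$ and $s=\beta-1$.
\begin{enumerate}[\upshape(i),resume]
\item The formula $f_\phi(\fd)=\phi(E_\fd)$, $\fd\in D^+$, determines a continuous affine surjection $\phi\mapsto f_\phi$ from the KMS$_\beta$ simplex onto $\Sigma_s$. The fibre over $f$ is parameterized by the families $(\tau_\fk)$, where $\fk$ runs through the classes on which $\inf_F\Delta_Ff>0$ and $\tau_\fk$ is a tracial state on $C^*(\fa_\fk\rtimes M^*)$. If some class is $s$-divergent, then $\phi\mapsto f_\phi$ is a homeomorphism and every KMS$_\beta$ state factors through $\cE$.
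\item Suppose that all but finitely many of the classes containing prime divisors lie in $C_s$. Then the extreme points of $\Sigma_s$ are exactly the functions $f_{\theta,\fk}$ with $(\theta,\fk)$ admissible. Two pairs give the same function if and only if they have the same group $C(\theta)$, the same coset $\fk$, and the same restriction of $\theta$ to the preimage of $C(\theta)$ in $D$.
\item If some class is $s$-divergent, every extremal KMS$_\beta$ state has type III. If \textup{(D)} holds, in particular if $M$ has positive upper Dirichlet density, then every extremal KMS$_\beta$ state with $\beta\in[1,2]$ has type III$_1$. In the situation of \textup{(iii)}, if no class is $s$-divergent and $B_\theta\ne\emptyset$, there is a unique state over $f_{\theta,\fk}$, and it has type II$_\infty$.
\end{enumerate}
The factors in \textup{(i)} and \textup{(iv)} are injective and have separable predual.
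\end{theorem}

\begin{corollary}\label{cor:finite}
Let $\cS$ be a non-empty set of prime ideals, generating the group $\cI_\cS$. Let $H\subseteq K^\times$ be a subgroup such that $i(H)$ is a finite index subgroup of $\cI_\cS$, and let $M=R\cap H$. For $s\ge0$, let $C_s\subseteq\cI_\cS/i(H)$ be generated by the classes $\fk$ with $\sum_{\fp\in\fk}N(\fp)^{-s}=\infty$. For $\fk\in C_0$, let $k_\fk$ be the number of integral ideals of least norm in $\fk$, and let $\fa_\fk$ be one of them. Let $\beta>1$.
\begin{enumerate}[\upshape(i)]
\item If $\sum_{\fp\in\cS}N(\fp)^{1-\beta}=\infty$, there are exactly $[C_0:C_{\beta-1}]$ extremal KMS$_\beta$ states. They have type III, and type III$_1$ if $\cS$ has positive upper Dirichlet density.
\item If $\sum_{\fp\in\cS}N(\fp)^{1-\beta}<\infty$, the KMS$_\beta$ simplex is affinely homeomorphic to the simplex of tracial states on $\bigoplus_{\fk\in C_0}C^*(\fa_\fk\rtimes M^*)$.
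\item The ground state space is affinely isomorphic to the state space of
\[
\bigoplus_{\fk\in C_0}M_{k_\fk N(\fa_\fk)}\bigl(C^*(\fa_\fk\rtimes M^*)\bigr).
\]
\end{enumerate}
\end{corollary}

The \emph{Poulsen simplex} is the unique metrizable Choquet simplex with more than one point whose extreme points are dense. It contains every metrizable Choquet simplex as a closed face \cite{LOS}.

\begin{theorem}\label{thm:poulsen}
Let $K$ be a number field and $C$ a countably infinite abelian group. There is a saturated monoid $M\subseteq R^\times$ with class group $C$ that satisfies \textup{(D)} and for which $\Sigma_s$ is the Poulsen simplex for every $s>0$. In particular, for every $\beta\in(1,2]$, the KMS$_\beta$ states on $C_\lambda^*(R\rtimes M)$ form the Poulsen simplex, and the extremal ones have type III$_1$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] For $H=K_{\fm,\Gamma}$, Dirichlet's theorem for ray classes shows that $C_1=C_0$ is the whole class group. Theorem~\ref{thm:main} and Corollary~\ref{cor:finite} then give \cite[Theorem~3.2]{Bru2}.
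\item[(b)] Let $M\subseteq\ZZ$ consist of the positive integers that have an even number of prime factors of the form $a^2+b^4$, counted with multiplicity. By \cite{FI}, the number of such primes up to $y$ has order $y^{3/4}/\log y$. So the KMS$_\beta$ state is unique for $\beta\in[1,7/4]$, and there are exactly two extremal states for $\beta\in(7/4,2]$.

More generally, given $1<\beta_1<\dots<\beta_r<2$, choose disjoint sets of primes $\cS_j$ with $\sum_{p\in\cS_j}p^{-s}=\infty$ exactly for $s\le\beta_j-1$. Imposing a parity condition for each $\cS_j$ makes the number of extremal states double at every $\beta_j$.
\item[(c)] Let $M\subseteq\ZZ$ consist of the odd positive integers with equally many prime factors congruent to $1$ and to $-1$ modulo $4$, counted with multiplicity. Here $C=S_F=\ZZ$. The chemical potentials are $\theta(p)=z^{\pm1}p^{-s}$ for $p\equiv\pm1$, with $z\in[3^{-s},5^s]$.

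For $\beta\in(1,2]$, this interval parameterizes the extremal states, all of type III$_1$. For $\beta>2$, there is a circle of extremal states for each $\fk\in\ZZ$, and there are two further states, of type II$_\infty$, coming from the endpoints. In these two states the prime $3$ or the prime $5$ occurs with infinite multiplicity, as in Bose--Einstein condensation.
\item[(d)] The hypothesis in Theorem~\ref{thm:main}(iii) cannot be dropped. If $C$ is an infinite torsion group, there is at most one chemical potential, whereas the Poulsen simplex has uncountably many extreme points.
\item[(e)] For monoids that are not saturated, we prove only part (i) and the reduction in Proposition~\ref{prop:reduction}. As in \cite{CDL,Bru2}, we do not list the traces on $C^*(\fa_\fk\rtimes M^*)$; that problem is tied to the generalized Furstenberg conjecture \cite{LW}.
\end{itemize}
\end{remark}

\subsection{Preparation for the proof}
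In this subsection and the next, $M$ need not be saturated.

\subsubsection{A crossed product model}
The following construction is a case of Li's Toeplitz condition \cite{Li}. The set $G=P^{-1}P$ is the solvable group $(M^{-1}R)\rtimes H$. Let $\mathcal D\subseteq\ell^\infty(G)$ be the C*-algebra generated by the functions $1_{gP}$, $g\in G$. The representation of $\mathcal D\rtimes G$ on $\ell^2(G)$ is faithful, because it intertwines the canonical faithful expectation with the expectation onto the diagonal. We have
\[
1_Pu_{p^{-1}p'}1_P=\lambda_p^*\lambda_{p'},\qquad 1_P1_{gP}=(1_Pu_g1_P)(1_Pu_g1_P)^*.
\]
Hence $C_\lambda^*(P)=1_P(\mathcal D\rtimes G)1_P$, and $\sigma$ is induced by $(n,k)\mapsto N(k)$. The spectrum $\Omega$ of $\mathcal D$ consists of the non-empty sets in the closure of $\{gP^{-1}:g\in G\}$ in $\{0,1\}^G$. The projection $1_P$ corresponds to the compact open set $\Omega_P$ of those containing the identity, which is the closure of $\{pP^{-1}:p\in P\}$.

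Similarly, let $Y$ consist of the non-empty sets in the closure of $\{hM^{-1}:h\in H\}$ in $\{0,1\}^H$, and let $Y_M=\{A\in Y:1\in A\}$. Every $A\in Y$ satisfies $AM^{-1}=A$. So $aY_M\subseteq Y_M$ for $a\in M$, and $Y=\bigcup_{a\in M}a^{-1}Y_M$.

Let $\hat R$ be the ring of integral finite adeles, and let $m$ be the Haar measure on the finite adeles with $m(\hat R)=1$. For $b\in M^{-1}\hat R$ and $A\in Y$, put
\[
[b,A]:=\{(n,h)\in G:h\in A,\ b-n\in h\hat R\},\qquad J_A:=\bigcap_{h\in A}h\hat R.
\]
The map $(b,A)\mapsto[b,A]$ is continuous. It satisfies $(n,k)[b,A]=[n+kb,kA]$, and $[b,aM^{-1}]=(b,a)P^{-1}$ for $(b,a)\in P$. It therefore maps $\hat R\times Y_M$ onto $\Omega_P$ and $M^{-1}\hat R\times Y$ onto $\Omega$. Since $M^{-1}R$ is dense in $M^{-1}\hat R$, we have $[b,A]=[b',A']$ if and only if $A=A'$ and $b-b'\in J_A$.

We call $A$ \emph{bounded} if $J_A$ is open. For unbounded $A$, the closed subgroup $J_A$ is $m$-null.

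\subsubsection{Conformal measures on $Y$}
A Radon measure $\nu$ on $Y$ is \emph{$s$-conformal} if $\nu(hZ)=N(h)^{-s}\nu(Z)$ for all $h\in H$ and all Borel sets $Z$. It is \emph{normalized} if $\nu(Y_M)=1$. A measure on $Y_M$ that satisfies this identity for $h\in M$ has a unique $s$-conformal extension to $Y$.

\begin{proposition}\label{prop:reduction}
The probability measures on $\Omega_P$ satisfying \eqref{eq:scaling} are exactly the images $\mu$ of the measures $m\times\nu$ on $\hat R\times Y_M$, where $\nu$ is normalized and $(\beta-1)$-conformal. The measure $\mu$ determines $\nu$. Almost every point $[b,A]$ with $A$ unbounded has trivial stabilizer. Thus, if $\nu$ is concentrated on the unbounded points, $\phi_\nu:=\mu\circ\cE$ is the only KMS$_\beta$ state over $\nu$.
\end{proposition}
\begin{proof}
The group $\hat R$ acts continuously on $\Omega_P$ by translation, with orbit space $Y_M$. A measure $\mu$ satisfying \eqref{eq:scaling} is invariant under $R$, hence under $\hat R$. So it is the image of $m\times\nu$, where $\nu(Z)=\mu([\hat R,Z])$. For $a\in M$ and $Z\subseteq Y_M$,
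\[
[\hat R,aZ]=\bigsqcup_{r\in R/aR}(r,a)[\hat R,Z],
\]
so $\nu(aZ)=N(a)^{1-\beta}\nu(Z)$. Conversely, if $\nu$ is $(\beta-1)$-conformal, then $(n,k)$ scales $m\times\nu$ by $N(k)^{-\beta}$.

Let $A$ be unbounded, and let $(n,k)\ne(0,1)$ fix $[b,A]$. Then $(k-1)b+n\in J_A$. If $k=1$, then $J_A$ contains the open set $n\hat R$, a contradiction. If $k\ne1$, then $b$ lies in the null set $(k-1)^{-1}(J_A-n)$. Now apply Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\beta\ge1$, and let $\nu$ be a normalized ergodic $(\beta-1)$-conformal measure concentrated on the unbounded points. Then $\phi_\nu$ generates an infinite injective factor with separable predual that is not of type I. Its flow of weights is the translation flow on $L^\infty(Y\times\RR)^H$, where
\[
h(A,t)=(hA,t+\beta\log N(h)).
\]
The factor is semifinite if and only if there is a Borel function $\psi\colon Y\to\RR$ with $\psi(hA)=\psi(A)+\log N(h)$ almost everywhere, for each $h\in H$.
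\end{lemma}
\begin{proof}
Let $\mu$ be the image of $m\times\nu$ on $\Omega$. The von Neumann algebra in question is the corner of $L^\infty(\Omega,\mu)\rtimes G$ cut out by $1_{\Omega_P}$. The action of $G$ is essentially free, and $\mu$ has no atoms. A measurable function of $(b,A)$, or of $(b,A,t)$, that is invariant under the dense subgroup $M^{-1}R$ is essentially independent of $b$. Hence $\mu$ is ergodic. The remaining assertions about type follow from the standard description of the flow of weights and of semifiniteness for free ergodic actions \cite[Chapter~XIII, \S\S1--2]{Tak}.

The factor is injective because $G$ is amenable. It is infinite because, for a non-unit $a\in M$, the range projection of the isometry $\lambda_{(0,a)}$ has expectation $N(a)^{-\beta}<1$.
\end{proof}

\subsection{Existence and the state at $\beta=1$: part (i)}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
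Put $s=\beta-1$. For a normalized $s$-conformal measure and a non-unit $a\in M$, we have $N(a)^{-s}=\nu(aY_M)\le1$. So $s\ge0$.

Conversely, let $s\ge0$. Write $H$ as an increasing union of finitely generated subgroups $H_n$, with word lengths $|\cdot|_n$. These groups have polynomial growth, so there is a probability measure $\nu_{n,j}$ on $Y_M$ proportional to
\[
\sum_{a\in M\cap H_n}N(a)^{-s}e^{-|a|_n/j}\delta_{aM^{-1}}.
\]
For $a\in M\cap H_n$ and $Z\subseteq Y_M$, the numbers $\nu_{n,j}(aZ)$ and $N(a)^{-s}\nu_{n,j}(Z)$ agree up to a factor between $e^{-|a|_n/j}$ and $e^{|a|_n/j}$. Take weak* cluster points, first as $j\to\infty$ and then as $n\to\infty$. Testing on clopen sets shows that the result is $s$-conformal.

If $s=0$, then $\nu(aY_M)=1$ for all $a\in M$. So $\nu$ is the point mass at $A=H$, which is unbounded. Proposition~\ref{prop:reduction} gives uniqueness. By Lemma~\ref{lem:factor}, the flow of weights is translation on the quotient of $\RR$ by the closure of $\log N(H)$, and this gives the type.
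\end{proof}

\subsection{Completely monotone functions: part (ii)}
From now on, $M$ is saturated and $s>0$. For $\fd\in D$, let
\[
U_\fd=\prod_{q\in\cQ}\{\fd_q,\fd_q+1,\dots,\infty\},\qquad U_{\fd,F}=\{x\in U_\fd:x_q=\fd_q\text{ for }q\in F\}.
\]
Give $X=\bigcup_\fd U_\fd$ the topology in which each $U_\fd$ is open and has the product topology. Every compact open subset of $X$ is a finite disjoint union of sets $U_{\fd,F}$. The group $D$ acts on $X$ by translation, and $H$ acts through $\partial$. Conformal measures on $X$ are defined in the same way as on $Y$.

\begin{lemma}\label{lem:X}
\begin{enumerate}[\upshape(a)]
\item The map $x\mapsto A_x=\{h\in H:\partial h\le x\}$ is an equivariant homeomorphism from the closure of $\partial H$ in $X$ onto $Y$. The point $A_x$ is bounded if and only if $x\in D$.
\item The formula $f(\fd)=\nu_f(U_\fd)$ defines an affine bijection $f\mapsto\nu_f$ from $\cF_s$ onto the $s$-conformal Radon measures on $X$, and $\nu_f(U_{\fd,F})=\Delta_Ff(\fd)$. The measure $\nu_f$ is concentrated on the closure of $\partial H$ if and only if \eqref{eq:support} holds.
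\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map is continuous and equivariant, and $A_{\partial h}=hM^{-1}$. It is injective because every divisor is a maximum of elements of $\partial H$, so that $x=\sup\partial A_x$. It maps the compact closure of $\partial M$ onto $Y_M$, and the first claim follows.

If $x\in D$, then $x\le\partial h$ for some $h\in H$, and $J_{A_x}\supseteq h\hat R$. Conversely, if $J_{A_x}$ is open, it contains some $r\in R^\times$. Choose $a\in M$ with $v_\fp(a)\ge v_\fp(r)$ for every $\fp$ that divides an element of $M$. Then $a/h\in R\cap H=M$ for all $h\in A_x$. Hence $x\le\partial a$, and $x\in D$.

(b) The functions $1_{U_\fd}$ form a basis of the space of locally constant functions with compact support. By inclusion and exclusion, the linear functional $1_{U_\fd}\mapsto f(\fd)$ takes the value $\Delta_Ff(\fd)$ on $U_{\fd,F}$. So it is positive exactly when all $\Delta_Ff$ are non-negative. The first condition in \eqref{eq:cone} expresses conformality. Finally, $U_{\fd,F}$ meets $\partial H$ if and only if $-[\fd]\in S_F$.
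\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The projection $E_\fd$ is the function $[b,A_x]\mapsto1_{U_\fd}(x)$ on $\Omega_P$. Proposition~\ref{prop:reduction} and Lemma~\ref{lem:X} therefore give the continuous affine surjection.

The points $[b,A_x]$ with $x\in D$ form a countable set. Those with $x$ in a given class $\fk$ make up one $G$-orbit. If $\fd$ is the divisor used to define $\fa_\fk$, then $J_{A_\fd}=\fa_\fk\hat R$, so the stabilizer of $[0,A_\fd]$ is $\fa_\fk\rtimes M^*$. The orbit has positive measure if and only if $\nu_f(\{\fd\})=\inf_F\Delta_Ff(\fd)$ is positive. The description of the fibres now follows from Proposition~\ref{prop:reduction} and Section~\ref{subsec:system}.

Suppose that $[q_0]$ is $s$-divergent, and choose $a\in M$ with $\partial a\ge q_0$. For $\fd\in D^+$, the points $\fd+\partial a+q-q_0$ with $q\in\cQ\cap[q_0]$ lie in $U_0$. Their total mass is
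\[
\nu_f(\{\fd\})N(a)^{-s}\sum_qN(q-q_0)^{-s}.
\]
This forces $\nu_f(\{\fd\})=0$. So $\phi\mapsto f_\phi$ is a continuous bijection between compact spaces, and each $\phi$ has the form $\phi_\nu$.
\end{proof}

\subsection{The extremal functions: part (iii)}
Every $f\in\cF_s$ is decreasing, and every divisor lies between two elements of $\partial H$. So $f$ is either zero or strictly positive, and the base $\{f\in\cF_s:f(0)=1\}$ is compact and metrizable. The set $\Sigma_s$ is a closed face of this base. We call $f$ \emph{extremal} if it is an extreme point of the base. In that case $\nu_f$ is ergodic.

\begin{lemma}\label{lem:eigen}
If $f$ is extremal and $q_0$ is a prime divisor in an $s$-divergent class, then $T_{q_0}f=f(q_0)f$.
\end{lemma}
\begin{proof}
Write $T=T_{q_0}$, and put $w_q=N(q-q_0)^{-s}$ for prime divisors $q\in[q_0]$. On the span of $\cF_s$ we have $T_q=w_qT$. The numbers $w_q$ tend to zero by Lemma~\ref{lem:primes}(a), and their sum diverges. Given $t>0$, we can therefore choose finite sets $F_n\subseteq\cQ\cap[q_0]$, eventually disjoint from each finite set, with $\sum_{q\in F_n}w_q\to t$.

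The coefficient sequences of the polynomials $\prod_{q\in F_n}(1-w_qz)$ converge in $\ell^1$ to that of $e^{-tz}$. Since $0\le T^kf\le f$, it follows that $\Delta_{F_n}f\to f_t:=e^{-tT}f$ pointwise. For fixed $F$ and large $n$,
\[
0\le\Delta_F\Delta_{F_n}f=\Delta_{F\cup F_n}f\le\Delta_Ff.
\]
Hence both $f_t$ and $f-f_t$ belong to $\cF_s$. By extremality, $f_t=f_t(0)f$. Now differentiate at $t=0$.
\end{proof}

Given a subgroup $C'\subseteq C$, let $D'$ be its preimage in $D$, and let $\cQ'=\cQ\setminus D'$. Write $x'$ for the restriction of $x\in X$ to $\cQ'$. For $\fk\in C/C'$, let $X(\fk)$ be the set of $x$ such that $x'$ is a divisor (that is, finite-valued and finitely supported) and $[x']\in\fk$. This set is $H$-invariant.

\begin{lemma}\label{lem:condition}
Let $\theta\colon D\to(0,\infty)$ be a homomorphism. Suppose that $f\in\cF_s$ satisfies $T_\fe f=\theta(\fe)f$ for $\fe\in D'$, and that $\nu_f$ is concentrated on $X(\fk)$. Then $f$ is a multiple of $\fd\mapsto\sum_\fb\theta(\fd+\fb)$, where $\fb$ runs over the effective divisors supported in $\cQ'$ with $[\fd+\fb]\in\fk$.
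\end{lemma}
\begin{proof}
Let
\[
u(\fd)=\nu_f(\{x\in U_\fd:x'=\fd'\})=\inf_{F\subseteq\cQ'}\Delta_Ff(\fd).
\]
Then $f(\fd)=\sum_\fb u(\fd+\fb)$, the sum being over all effective $\fb$ supported in $\cQ'$. The function $u$ vanishes outside the preimage of $\fk$, which is a coset of $D'$. On that coset $u/\theta$ is constant, since $T_\fe u=\theta(\fe)u$ for $\fe\in D'$.
\end{proof}

\begin{lemma}\label{lem:ftheta}
Let $\theta$ be a chemical potential with $\sum_{q\in\cQ_\theta}\theta(q)<\infty$. Then each $f_{\theta,\fk}$ is extremal, and it lies in $\Sigma_s$ if and only if $(\theta,\fk)$ is admissible. Two such functions coincide exactly under the conditions stated in Theorem~\ref{thm:main}(iii).
\end{lemma}
\begin{proof}
Take $C'=C(\theta)$, so that $\cQ'=\cQ_\theta$, and write $f=f_{\theta,\fk}$. By \eqref{eq:ftheta}, $T_\fe f=\theta(\fe)f$ for $\fe\in D'$. Also
\begin{equation}\label{eq:delta}
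\Delta_Ff(\fd)=\kappa\prod_{q\in F\setminus\cQ'}(1-\theta(q))\sum_\fb\theta(\fd+\fb),
\end{equation}
where $\fb$ is as in \eqref{eq:ftheta} and in addition vanishes on $F$. So $f\in\cF_s$.

If $F$ meets $B_\theta$, then \eqref{eq:delta} vanishes. Otherwise, it is positive exactly when $[\fd+\fb]\in\fk$ for some such $\fb$. In this case \eqref{eq:support} for $F$ is equivalent to $-\fk\subseteq S_F$: take $\fb=0$ for one direction, and use $[\fb]\in S_F$ for the other. This proves the claim about admissibility.

Consider the product measure on $U_0$ in which $x_q\ge n$ has probability $\theta(q)^n$. Almost surely $x'$ is a divisor, and $x_q=\infty$ exactly for $q\in B_\theta$. Evaluating on the sets $U_\fd$ shows that $\nu_f|_{U_0}$ is this measure conditioned on $X(\fk)$. Hence $f$ determines $B_\theta$, and therefore $C'$, $\theta|_{D'}$ and $\fk$. Conversely, these last three data determine \eqref{eq:ftheta}.

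By Choquet's theorem, $f=\int g\,d\rho(g)$ for a probability measure $\rho$ on the extremal functions. If $q\in B_\theta$, then $T_qg=g$ for almost all $g$, because $T_qg\le g$ and $T_qf=f$. If $q$ lies in an $s$-divergent class, Lemma~\ref{lem:eigen} gives
\[
\int g(q)^2\,d\rho=f(2q)=\theta(q)^2=\Bigl(\int g(q)\,d\rho\Bigr)^2,
\]
so $T_qg=\theta(q)g$ for almost all $g$. These two kinds of prime divisors, together with $\partial H$, generate $D'$. Moreover, almost every $\nu_g$ is concentrated on $X(\fk)$. By Lemma~\ref{lem:condition}, $g=f$ almost surely, so $f$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For any chemical potential $\theta$, the set $\cQ_\theta$ lies in finitely many classes, none of them $s$-divergent. Thus $\sum_{q\in\cQ_\theta}\theta(q)<\infty$, and Lemma~\ref{lem:ftheta} applies. It remains to show that every extremal $f$ has the form $f_{\theta,\fk}$.

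Let $B=\{q\in\cQ:T_qf=f\}$, and let $C'$ be generated by $C_s$ and the classes of the elements of $B$. By Lemma~\ref{lem:eigen}, $f$ is an eigenfunction of $T_\fe$ for every $\fe\in D'$. The eigenvalues form a homomorphism $D'\to(0,\infty)$. Since $(0,\infty)$ is divisible, it extends to a homomorphism $\theta_1$ on $D$. For a prime divisor $q\in D'$ we have $\theta_1(q)\le1$, with equality exactly when $q\in B$.

If $q\in\cQ'$, then $(1-T_q)f\ne0$, so the invariant set $\{x_q<\infty\}$ has positive measure and is therefore conull. The set $\cQ'$ lies in finitely many classes that are not $s$-divergent, so
\[
\sum_{q\in\cQ'}\nu_f(U_q)=\sum_{q\in\cQ'}f(q)<\infty.
\]
By the Borel--Cantelli lemma, $x'$ is a divisor almost everywhere on $U_0$, and hence on $X$. By ergodicity, $\nu_f$ is concentrated on a single set $X(\fk)$. So $f$ is given by the formula of Lemma~\ref{lem:condition}, with $\theta_1$ in place of $\theta$.

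We now modify $\theta_1$ so that it is less than $1$ on $\cQ'$. If $\fe\in D'$ is non-zero, effective and supported in $\cQ'$, then the convergent series for $f(0)$ contains a subseries $\sum_n\theta_1(\fb+n\fe)$. Thus
\begin{equation}\label{eq:less}
\theta_1(\fe)<1.
\end{equation}
By Lemma~\ref{lem:primes}(a), each of the finitely many classes that meet $\cQ'$ contains a prime divisor maximizing $\theta_1$. Call these $q_1,\dots,q_r$, and let $v_j$ be the image of $q_j$ in the finite-dimensional space $W=(C/C')\otimes\RR$. The cone $\{t\in[0,\infty)^r:\sum t_jv_j=0\}$ is rational, so it is spanned by integer vectors $t$ with $\sum t_jq_j\in D'$. By \eqref{eq:less}, the convex hull of the points $(v_j,\log\theta_1(q_j))$ is therefore disjoint from the ray $\{0\}\times[0,\infty)$.

Separating these two sets gives $\ell\in W^*$ and $\alpha\ge0$ with $\ell(v_j)+\alpha\log\theta_1(q_j)<0$ for all $j$. After increasing $\alpha$ slightly and rescaling, we may assume $\alpha=1$. Then $\theta=\theta_1e^\ell$ agrees with $\theta_1$ on $D'$ and is less than $1$ on $\cQ'$. So $\theta$ is a chemical potential with $B_\theta=B$ and $C(\theta)=C'$. Lemma~\ref{lem:condition} gives $f=f_{\theta,\fk}$.
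\end{proof}

\subsection{Finite class groups and ground states}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $n=[\cI_\cS:i(H)]$. The $n$th power of each integral ideal in $\cI_\cS$ lies in $i(M)$, so $H=M^{-1}M$. Write $v_\fp(H)=e_\fp\ZZ$ for $\fp\in\cS$, and let $D\subseteq\cI_\cS$ be generated by the ideals $\fp^{e_\fp}$.

We claim that $i\colon H\to D$ is a divisor theory. Let $\fd\in D$ be integral, and let $\fp\mid\fd$. Take $h\in H$ with $v_\fp(h)=v_\fp(\fd)$, and multiply it by generators in $M$ of high powers of other primes of $\cS$, so that it lies in $\fd$. Then $\fd$ is the greatest common divisor of these finitely many elements and $\fd^n$. This proves the claim. Since $\fd$ is also a least common multiple of elements of $i(H)$, we have $\bigcap_{\partial h\le\fd}hR=\fd$.

If $\fp$ shares its class with another prime ideal, then $e_\fp=1$. So $e_\fp=1$ for all but finitely many $\fp$, and the two definitions of $C_s$ agree. Each $S_F$ is a subgroup of the finite group $C$, and $\bigcap_FS_F=C_0$. The only chemical potential is $\theta=N^{-s}$, and $B_\theta=\emptyset$. Thus the extreme points of $\Sigma_s$ are indexed by $C_0/C_s$.

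Part (i) now follows from Theorem~\ref{thm:main}, part (iv) of which is proved in the next section. Note that (D) holds if $\cS$ has positive upper density, because $\cS$ meets only finitely many cosets of $i(H)$.

In part (ii), no class is $s$-divergent, and the measure of $f_{\theta,\fk}$ is concentrated on the class $\fk\in C_0$. Formula \eqref{eq:state} then defines a continuous affine bijection from the tracial states on the direct sum onto the KMS$_\beta$ states.

For part (iii), the set $\Omega_P\setminus\bigcup_{N(k)>1}(n,k)\Omega_P$ consists of the points $[b,A_x]\in\Omega_P$ such that $\partial h\le x$ implies $N(h)\le1$. If $\sum_qx_q\ge|C|$, the pigeonhole principle gives a non-unit $a\in M$ with $\partial a\le x$. So $x\in D^+$ for each point of this set, and the condition says that $x$ has least norm in its class. A divisor $x$ lies in the closure of $\partial H$ exactly when $-[x]\in\bigcap_FS_F=C_0$. There are $N(x)$ points above $x$. The reduced groupoid is therefore a disjoint union, over $\fk\in C_0$, of transitive groupoids with $k_\fk N(\fa_\fk)$ units and isotropy group $\fa_\fk\rtimes M^*$. Its C*-algebra is the stated direct sum.
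\end{proof}

\section{Type III factors and the density of primes}\label{sec:type}

In this section we prove Theorem~\ref{thm:main}(iv). The first lemma is modelled on Ruzsa's results on group-valued multiplicative functions \cite{Ruz}.

\begin{lemma}\label{lem:density}
If $M$ has positive upper Dirichlet density, then \textup{(D)} holds.
\end{lemma}
\begin{proof}
Put $w_\fp=N(\fp)^{-1-t}$. Integrating over the compact dual group of $\cI/i(H)$ gives
\[
\frac1{\zeta_K(1+t)}\sum_{\fa\in i(M)}N(\fa)^{-1-t}=\int\prod_\fp\frac{1-w_\fp}{1-\chi(\fp)w_\fp}\,d\chi.
\]
Each factor has modulus at most $(1+2w_\fp(1-\operatorname{Re}\chi(\fp)))^{-1/2}$. So the integrand is bounded by $1$, and it tends to $0$ as $t\downarrow0$ unless
\[
\delta(\chi):=\sum_\fp\frac{1-\operatorname{Re}\chi(\fp)}{N(\fp)}<\infty.
\]
By dominated convergence, $\delta$ is bounded on some set $Z$ of positive measure $|Z|$. By Bessel's inequality, $|\int_Z\chi(c)\,d\chi|\le|Z|/2$ for all but finitely many $c\in\cI/i(H)$. Integrating $\delta$ over $Z$, we find that $\sum N(\fp)^{-1}$ converges over the prime ideals outside these finitely many cosets. One of the cosets therefore contains a set of primes of positive upper density.
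\end{proof}

Let $f\in\Sigma_s$ be extremal, let $\nu=\nu_f$, and let $\fk$ be an $s$-divergent class. For prime divisors $q\in\fk$, Lemma~\ref{lem:eigen} gives $\nu(Z+q)=f(q)\nu(Z)$ for all Borel sets $Z\subseteq X$. The next lemma says that adding a distant random prime of $\fk$ has little effect on a given function.

\begin{lemma}\label{lem:add}
Let $\pi_n$ be finitely supported probability measures on $\cQ\cap\fk$ whose supports are eventually disjoint from each finite set. Suppose that $\pi_n(q)\le Lf(q)$ for a constant $L$. Then, for every bounded Borel function $\Phi$ on $U_0$,
\[
\sum_q\pi_n(q)\int_{U_0}|\Phi(x+q)-\Phi(x)|\,d\nu(x)\to0.
\]
\end{lemma}
\begin{proof}
Let $\eta_n=\sum_q\pi_n(q)f(q)^{-1}1_{U_q}$. Since $\nu(U_q\cap U_{q'})=f(q)f(q')$ for $q\ne q'$, we have $\|\eta_n\|_2^2\le1+L$. Hence, for $\Psi\in L^2(U_0,\nu)$,
\[
\sum_q\pi_n(q)\int_{U_0}|\Psi(x+q)|\,d\nu=\int_{U_0}|\Psi|\,\eta_n\,d\nu\le\sqrt{1+L}\,\|\Psi\|_2.
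\]
It therefore suffices to treat functions of finitely many coordinates, which are dense in $L^2$. For these the expression in the lemma is eventually zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
\emph{Type II$_\infty$.} Here $C_s=0$, so only finitely many classes contain prime divisors, and $\sum_{q\in\cQ}\theta(q)<\infty$. By the description in the proof of Lemma~\ref{lem:ftheta}, the measure $\nu$ of $f_{\theta,\fk}$ is concentrated on the countable set of finitely supported points that are infinite exactly on $B_\theta$. These points are unbounded. Apply Lemma~\ref{lem:factor} with $\psi(x)=-s^{-1}\log\nu(\{x\})$.

\emph{Type III.} Let $\fk$ be an $s$-divergent class. By part (ii), an extremal KMS$_\beta$ state has the form $\phi_\nu$, where $\nu=\nu_f$, the function $f$ is extremal, and $\nu(D)=0$. Suppose that a function $\psi$ as in Lemma~\ref{lem:factor} exists.

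By Lemma~\ref{lem:primes}(a), we can choose finite sets $F_n,F_n'\subseteq\cQ\cap\fk$, eventually disjoint from each finite set, such that $f$ has sum at least $1$ on each of them and $N(q'-q)\ge2$ for $q\in F_n$, $q'\in F_n'$. Let $\pi_n$ and $\pi_n'$ be proportional to $f$ on these sets. Lemma~\ref{lem:add}, applied to $\arctan\psi$, shows that $\psi(x+q)-\psi(x)$ and $\psi(x+q')-\psi(x)$ tend to zero in probability with respect to $\nu|_{U_0}\times\pi_n\times\pi_n'$. But their difference is $\log N(q'-q)\ge\log2$. This contradiction shows that the type is III.

\emph{Type III$_1$.} By Lemma~\ref{lem:density}, we may assume (D). Let $\cS$ be a set of prime ideals as in (D). The quotients $N(\fp)/N(\fp')$ with $\fp,\fp'\in\cS$ lie in $N(H)$ and involve infinitely many rational primes. So $N(H)$ is not cyclic, which settles the case $\beta=1$.

Let $s\in(0,1]$. The prime divisors $q_\fp$ of Lemma~\ref{lem:primes}(b) lie in an $s$-divergent class. For extremal $f\in\Sigma_s$ there is $z>0$ with $f(q_\fp)=zN(\fp)^{-s}\ge z/N(\fp)$. Put
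\[
\cS_j=\{\fp\in\cS:j\le\log N(\fp)<j+1\},\qquad m_j=\sum_{\fp\in\cS_j}N(\fp)^{-1}.
\]
Let $\epsilon>0$ be smaller than the upper density of $\cS$, and call $j\ge1$ \emph{good} if $m_j\ge\epsilon/j$. The sum of $m_j$ over the good $j$ diverges. Indeed, otherwise
\[
\sum_{\fp\in\cS}N(\fp)^{-1-t}\le O(1)+\epsilon\sum_{j\ge1}\frac{e^{-tj}}j=O(1)+\epsilon\log(1/t).
\]
Choose finite sets $I_n$ of good integers $j\ge n$ with $\sum_{j\in I_n}m_j\ge1$. Define a random pair $(\fp,\fp')$ as follows. First pick $j\in I_n$ with probability proportional to $m_j$. Then pick $\fp,\fp'\in\cS_j$ independently, with probabilities proportional to their inverse norms. The laws of $q_\fp$ and $q_{\fp'}$ satisfy the hypotheses of Lemma~\ref{lem:add} with $L=1/z$.

Let $\rho_n$ be the law of $r=\log(N(\fp')/N(\fp))\in[-1,1]$. For fixed $\eta>0$, the prime ideal theorem \cite[Chapter~7]{Nar} gives
\[
\sum_{y\le\log N(\fp)\le y+\eta}N(\fp)^{-1}=\frac{\eta+o(1)}y\qquad(y\to\infty).
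\]
So $\rho_n$ assigns mass at most $(\eta+o(1))/\epsilon$ to an interval of length $\eta$. After passing to a subsequence, $\rho_n$ converges weakly to a probability measure $\rho$ without atoms.

By Lemma~\ref{lem:factor}, after rescaling $t$, we must show that a bounded Borel function with $\Phi(x+\partial h,t+\log N(h))=\Phi(x,t)$ is essentially constant. Convolving in $t$, we may assume that $\Phi$ is Lipschitz in $t$, uniformly in $x$. Invariance gives $\Phi(x+q_{\fp'},t+r)=\Phi(x+q_\fp,t)$. Therefore, for fixed $t$,
\[
|\Phi(x,t+r)-\Phi(x,t)|\le\sup_{|r'|\le1}|\Phi(x+q_{\fp'},t+r')-\Phi(x,t+r')|+|\Phi(x+q_\fp,t)-\Phi(x,t)|.
\]
By the Lipschitz bound, the supremum can be replaced, with arbitrarily small error, by a sum over finitely many $r'$. Averaging over $(\fp,\fp')$ and applying Lemma~\ref{lem:add}, we obtain
\[
\int\!\!\int_{U_0}|\Phi(x,t+r)-\Phi(x,t)|\,d\nu(x)\,d\rho(r)=0\qquad\text{for all }t.
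\]
The numbers $r$ for which the inner integral vanishes for all $t$ form a closed subgroup of $\RR$. This subgroup contains the uncountable support of $\rho$, so it is $\RR$. Thus $\Phi$ is independent of $t$ on $U_0$, and hence on $X$. By ergodicity of $\nu$, it is constant.
\end{proof}

\section{Infinite class groups and the Poulsen simplex}\label{sec:poulsen}

Fix $K$ and a countably infinite abelian group $C$. Let $\cQ$ be the set of non-zero principal prime ideals of $R$, and identify $D=\bigoplus_\cQ\ZZ$ with the group of ideals they generate. By the prime ideal theorem for ideal classes \cite[Chapter~7]{Nar}, $\cQ$ has positive density. Moreover, for each $\eta>0$, the number of its elements with norm in $[L,(1+\eta)L]$ tends to infinity with $L$.

We will construct a \emph{labelling} $\gamma\colon\cQ\to C$ that takes every value infinitely often. We extend it additively to $D$ and put
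\[
H=\{h\in K^\times:hR\in\ker\gamma\},\qquad M=R\cap H.
\]
Each $\fd\in D^+$ equals $\min(\fd+q,\fd+q')$ for two distinct primes $q,q'$ with label $-\gamma(\fd)$. It follows that $H=M^{-1}M$, that $i\colon H\to D$ is a divisor theory with class group $C$, and that $S_F=C$ for all $F$.

Write $f(\fd)=N(\fd)^{-s}\varphi(\gamma(\fd))$. Then $T_q$ becomes the operator $V_q\varphi=N(q)^{-s}\varphi(\,\cdot+\gamma(q))$ on functions on $C$. For a set $E$ of labelled primes, let $\cV_s(E)$ be the cone of functions $\varphi\colon C\to[0,\infty)$ with $\prod_{q\in F}(1-V_q)\varphi\ge0$ for all finite $F\subseteq E$. Primes with label $0$ impose no condition. Put
\[
\Gamma_E=\prod_{q\in E}\sum_{k\ge0}V_q^k.
\]
If $\sum_{q\in E}N(q)^{-s}<\infty$, this operator is bounded on $\ell^1(C)$ and $\ell^\infty(C)$, and
\begin{equation}\label{eq:small}
\|\Gamma_E-1\|\le\prod_{q\in E}(1-N(q)^{-s})^{-1}-1.
\end{equation}
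The dependence of $V_q$ and $\Gamma_E$ on $s$ is suppressed. We write $\overline\varphi=\varphi/\varphi(0)$.

\begin{lemma}\label{lem:potential}
If $E$ is finite, every $\varphi\in\cV_s(E)$ is a pointwise limit of functions $\Gamma_Eu$ with $u\ge0$ finitely supported.
\end{lemma}
\begin{proof}
Such limits form a closed convex cone. By monotone convergence, this cone contains $\Gamma_Eu$ for every $u\ge0$ for which $\Gamma_Eu$ is finite.

For $q\in E$, the functions $V_q^k\varphi$ decrease to a $V_q$-invariant function $\varphi_\infty$. Both $\varphi_\infty$ and $\varphi-\varphi_\infty=\sum_kV_q^k(1-V_q)\varphi$ lie in $\cV_s(E)$. Splitting in this way for each $q$ in turn, we may assume that there is $B\subseteq E$ with $V_q\varphi=\varphi$ for $q\in B$ and $V_q^k\varphi\to0$ for $q\in E\setminus B$. Then $\varphi=\Gamma_{E\setminus B}v$, where $v=\prod_{q\in E\setminus B}(1-V_q)\varphi\ge0$ is fixed by $V_q$ for $q\in B$.

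For $0<\epsilon<1$ and $q\in B$, we have $V_q(v^{1-\epsilon})=N(q)^{-s\epsilon}v^{1-\epsilon}$. So $\Gamma_E(v^{1-\epsilon})$ is a positive multiple of $\Gamma_{E\setminus B}(v^{1-\epsilon})$. Since $v^{1-\epsilon}\le1+v$, the latter function tends to $\varphi$ as $\epsilon\to0$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poulsen}]
Let $0\in W_1\subseteq W_2\subseteq\cdots$ be finite sets with union $C$. We label finitely many primes at each stage $n=1,2,\dots$. The set of all primes labelled in this way is denoted by $E_\infty$, and the remaining primes receive the label $0$.

During stage $n$ we impose finitely many \emph{restrictions}. Each requires that the sum of $N(q)^{-1/n}$ over all primes labelled afterwards be at most some positive number. Every step labels a prescribed number of primes, and these may be taken arbitrarily large. So all restrictions can be respected, by using less than half of each remaining allowance at every step. We impose at least one restriction at every stage, so that
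\begin{equation}\label{eq:thin}
\sum_{q\in E_\infty}N(q)^{-s}<\infty\qquad\text{for all }s>0.
\end{equation}
In the description of stage $n$, the parameter $s$ ranges over $[1/n,n]$.

\emph{Choice of targets.} Give each element of $W_n$ as a label to a new prime. Then label further primes so that the set of labels used so far is closed under negation. Let $E$ be the finite set of primes now labelled, and let $C_E\supseteq W_n$ be the subgroup generated by their labels.

Consider the pairs $(s,\varphi)$ with $\varphi\in\cV_s(E)$, $\varphi(0)=1$, and $\varphi=0$ outside $C_E$. They form a compact set, because $\varphi(c+\gamma(q))\le N(q)^n\varphi(c)$ for $q\in E$. By Lemma~\ref{lem:potential}, for each such pair there is a finitely supported $u\colon C\to\{0,1,2,\dots\}$ with $\Gamma_Eu(0)>0$ and
\begin{equation}\label{eq:net}
|\overline{\Gamma_Eu}-\varphi|<1/n\quad\text{on }W_n.
\end{equation}
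This is an open condition on $(s,\varphi)$, so a finite set $\mathcal U$ of such functions $u$ serves all pairs. Choose $\epsilon>0$ so small that, for $u\in\mathcal U$ and all $s$, any function within $4\epsilon$ of $\Gamma_Eu$ on $W_n$ has normalization within $1/n$ of $\overline{\Gamma_Eu}$ on $W_n$. Using \eqref{eq:small}, impose a restriction ensuring that $|\Gamma_{E'}u-\Gamma_Eu|<\epsilon$ for all $u\in\mathcal U$ and every later set $E'$ of labelled primes.

\emph{Realizing the targets.} We treat the elements $u=\delta_{c_1}+\dots+\delta_{c_k}$ of $\mathcal U$ one after another. Let $E'$ be the current set of labelled primes. Choose unlabelled primes $q_1,\dots,q_k$ with norms in $[L,(1+\eta)L]$. They will receive the labels $\gamma(q_j)=c-c_j$, for an element $c\in C$ to be chosen. Then $V_{q_j}\delta_c=N(q_j)^{-s}\delta_{c_j}$, so
\[
L^s\Gamma_{\{q_1,\dots,q_k\}}\delta_c=L^s\delta_c+u+r,\qquad\|r\|_1\le kn\eta+O_k(L^{-1/n}),
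\]
where the bound does not depend on $c$. Take $\eta$ small and then $L$ large, so that $|\Gamma_{E'}r|<\epsilon$.

We have $\Gamma_{E'}\delta_c(y)=\Gamma_{E'}\delta_0(y-c)$. The function $\Gamma_{E'}\delta_0$ is summable and decreases as $s$ increases. Since $C$ is infinite, we can therefore choose $c$ so that $L^s\Gamma_{E'}\delta_c<\epsilon$ on $W_n$ for all $s$. With $E''=E'\cup\{q_1,\dots,q_k\}$, we obtain
\[
|L^s\Gamma_{E''}\delta_c-\Gamma_Eu|<3\epsilon\quad\text{on }W_n.
\]
Impose a restriction ensuring that later primes change $L^s\Gamma_{E''}\delta_c$ by less than $\epsilon$. Then
\begin{equation}\label{eq:hit}
|\overline{\Gamma_{E_\infty}\delta_c}-\overline{\Gamma_Eu}|<1/n\quad\text{on }W_n,\text{ for all }s\in[1/n,n].
\end{equation}
This completes stage $n$.

\emph{Conclusion.} Every element of $C$ is a label infinitely often. Fix $s>0$. The set $\Sigma_s$ is identified with $\{\varphi\in\cV_s(E_\infty):\varphi(0)=1\}$. By \eqref{eq:thin}, no non-zero class is $s$-divergent. So the chemical potential $\theta=N^{-s}$ has $C(\theta)=0$ and $\sum_{q\in\cQ_\theta}\theta(q)<\infty$. The function $\overline{\Gamma_{E_\infty}\delta_c}$ corresponds to $f_{\theta,c}$. By Lemma~\ref{lem:ftheta}, these functions are distinct extreme points of $\Sigma_s$.

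Let $\varphi\in\Sigma_s$, and let $n$ be so large that $s\in[1/n,n]$. Then $(s,\varphi1_{C_E})$ is one of the pairs considered at stage $n$. By \eqref{eq:net} and \eqref{eq:hit}, $\varphi$ is within $2/n$ of an extreme point on $W_n$. Hence the extreme points are dense in $\Sigma_s$. The conformal measures on $Y$ form a lattice cone, so $\Sigma_s$ is a metrizable Choquet simplex. It is therefore the Poulsen simplex.

Finally, the primes in $\cQ\setminus E_\infty$ lie in $i(H)$, and they have positive density by \eqref{eq:thin}. Thus (D) holds, and the zero class is $s$-divergent for $s\le1$. The last assertion follows from Theorem~\ref{thm:main}(ii) and (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLS} Z. Afsar, N. Brownlowe, N. S. Larsen, and N. Stammeier, \emph{Equilibrium states on right LCM semigroup C*-algebras}, arXiv:1611.01052.

\bibitem{ALN} Z. Afsar, N. S. Larsen, and S. Neshveyev, \emph{KMS states on Nica--Toeplitz C*-algebras}, arXiv:1807.05822.

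\bibitem{AHKT} H. Araki, R. Haag, D. Kastler, and M. Takesaki, \emph{Extension of KMS states and chemical potential}, Comm. Math. Phys. \textbf{53} (1977).

\bibitem{Bla} B. Blackadar, \emph{The regular representation of restricted direct product groups}, J. Funct. Anal. \textbf{25} (1977).

\bibitem{BEK} O. Bratteli, G. A. Elliott, and A. Kishimoto, \emph{The temperature state space of a C*-dynamical system, II}, Ann. of Math. \textbf{123} (1986).

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{Bru1} C. Bruce, \emph{C*-algebras from actions of congruence monoids on rings of algebraic integers}, arXiv:1901.04075.

\bibitem{Bru2} C. Bruce, \emph{Phase transitions on C*-algebras from actions of congruence monoids on rings of algebraic integers}, arXiv:1902.03521.

\bibitem{BLT} C. Bruce, M. Laca, and T. Takeishi, \emph{Partition functions as C*-dynamical invariants and actions of congruence monoids}, arXiv:1911.00793.

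\bibitem{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960).

\bibitem{CDL} J. Cuntz, C. Deninger, and M. Laca, \emph{C*-algebras of Toeplitz type associated with algebraic number fields}, Math. Ann. \textbf{355} (2013).

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{The polynomial $X^2+Y^4$ captures its primes}, Ann. of Math. \textbf{148} (1998).

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-unique factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem{LLN} M. Laca, N. S. Larsen, and S. Neshveyev, \emph{Ground states of groupoid C*-algebras, phase transitions and arithmetic subalgebras for Hecke algebras}, J. Geom. Phys. \textbf{136} (2019).

\bibitem{LN} M. Laca and S. Neshveyev, \emph{Type III$_1$ equilibrium states of the Toeplitz algebra of the affine semigroup over the natural numbers}, J. Funct. Anal. \textbf{261} (2011).

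\bibitem{LR} M. Laca and I. Raeburn, \emph{Phase transition on the Toeplitz algebra of the affine semigroup over the natural numbers}, Adv. Math. \textbf{225} (2010).

\bibitem{LW} M. Laca and J. M. Warren, \emph{Phase transitions on C*-algebras arising from number fields and the generalized Furstenberg conjecture}, J. Operator Theory \textbf{83} (2020).

\bibitem{Li} X. Li, \emph{Nuclearity of semigroup C*-algebras and the connection to amenability}, Adv. Math. \textbf{244} (2013).

\bibitem{LOS} J. Lindenstrauss, G. Olsen, and Y. Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier \textbf{28} (1978).

\bibitem{Nar} W. Narkiewicz, \emph{Elementary and analytic theory of algebraic numbers}, 3rd ed., Springer, 2004.

\bibitem{Nesh2} S. Neshveyev, \emph{Von Neumann algebras arising from Bost--Connes type systems}, Int. Math. Res. Not. (2011).

\bibitem{Nesh} S. Neshveyev, \emph{KMS states on the C*-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013).

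\bibitem{Pit} J. W. Pitman, \emph{An extension of de Finetti's theorem}, Adv. in Appl. Probab. \textbf{10} (1978).

\bibitem{Ruz} I. Z. Ruzsa, \emph{General multiplicative functions}, Acta Arith. \textbf{32} (1977).

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras III}, Springer, 2003.

\end{thebibliography}

\end{document}
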